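\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, array, hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Li}{\operatorname{L}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\cU}{\mathbf{U}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cO}{\mathbf{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
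\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Generation by two Sylow subgroups]{Finite simple groups can be generated by \\ a Sylow $r$-subgroup and a Sylow $s$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Breuer and Guralnick that a finite simple group is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup whenever the primes $r$ and $s$ divide its order. We deduce the best possible condition on composition factors for a finite group to be generated by a $\pi$-subgroup and a $\sigma$-subgroup, where $\pi$ and $\sigma$ are arbitrary sets of primes.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a group $G$ is \emph{intravariant} if its conjugacy class is stable under $\Aut(G)$. Breuer and Guralnick \cite[Thm. 1.1]{BG} showed that, for any set of primes $\pi$, every finite group is generated by an intravariant $\pi$-subgroup and an intravariant $\pi'$-subgroup. We replace $\pi'$ by an arbitrary set of primes $\sigma$.

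Call a finite simple group, abelian or not, \emph{$(\pi,\sigma)$-admissible} if it is a $\pi$-group, or a $\sigma$-group, or has order divisible by a prime in $\pi$ and by a prime in $\sigma$.

\begin{thm}\label{t:main}
Let $\pi$ and $\sigma$ be sets of primes, and let $G$ be a finite group whose composition factors are $(\pi,\sigma)$-admissible. Then $G=\la H,K\ra$ for an intravariant $\pi$-subgroup $H$ and an intravariant $\sigma$-subgroup $K$. If the order of each nonabelian composition factor is divisible by a prime in $\pi$ and by a prime in $\sigma$, then $H$ and $K$ can also be taken solvable.
\end{thm}

All simple groups are $(\pi,\pi')$-admissible, so this contains the result of \cite{BG}. A simple group that is not admissible cannot be generated by a $\pi$-subgroup and a $\sigma$-subgroup. Thus no further composition factor can be allowed. For single primes we obtain:

\begin{cor}
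Let $r$ and $s$ be primes, possibly equal. If every composition factor of the finite group $G$ has order $r$, order $s$, or order divisible by both, then $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup.
\end{cor}

There is also a profinite version, which for $\sigma=\pi'$ is \cite[Thm. 1.3]{BG}. Write $F(\pi)$ for the free pro-$\pi$ group of countably infinite rank.

\begin{thm}\label{t:free}
Let $\pi$ and $\sigma$ be nonempty, and let $\mathcal C$ be the class of finite groups with $(\pi,\sigma)$-admissible composition factors. Then the maximal pro-$\mathcal C$ quotient of the free profinite product $F(\pi)*F(\sigma)$ is a free pro-$\mathcal C$ group of countably infinite rank.
\end{thm}

The essential case of Theorem \ref{t:main} is the following statement, conjectured in \cite{BG} (see also \cite[Conj. 18]{BGG}).

\begin{thm}\label{t:simple}
Let $G$ be a finite simple group and let $r$ and $s$ be prime divisors of $|G|$, possibly equal. Then $G$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup.
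\end{thm}

Aschbacher and Guralnick \cite{AG1} proved this with $r=s$ for some prime depending on $G$. In \cite{BG} it is proved for the alternating and sporadic groups, and for groups of Lie type when $r$ is the characteristic. Burness and Guralnick \cite{BuG} settled the case $r=2$. Burness, Gerhardt and Guralnick \cite[Cor. 19]{BGG} showed that each fixed pair $(r,s)$ has at most finitely many exceptions. We treat all the remaining cases, namely groups of Lie type with $r$ and $s$ odd and different from the characteristic.

For classical groups there are two main steps. If neither Sylow subgroup is cyclic, we construct generators by induction. Otherwise we show that two random Sylow subgroups generate with positive probability. Counting the maximal overgroups of a Sylow subgroup is the method of \cite{BG,BuG}. Our division into reducible and irreducible overgroups resembles that of Glasby, Niemeyer and Praeger \cite{GNP}, who study generation by two random elements with large fixed spaces. In small rank we use a theorem of Gow, much as in \cite{GM}.

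The proof depends on the classification of finite simple groups and on published lists of maximal subgroups. We indicate where these lists are inspected. No new machine computation is used.

Section \ref{s:simple} sets up the proof of Theorem \ref{t:simple}. Sections \ref{s:lift}--\ref{s:free} deduce Theorems \ref{t:main} and \ref{t:free} from it, by adapting the lifting arguments of \cite{BG}. The last three sections prove Theorem \ref{t:simple}, family by family.

\section{Simple Groups}\label{s:simple}

Here and in Sections \ref{s:class}--\ref{s:exc}, we fix $r$ and $s$ and let $G$ be a counterexample to Theorem \ref{t:simple} of least order. By \cite[Prop. 2.5, Thms. 6.1 and 7.1]{BG} and \cite[Cor. 2]{BuG}, $G$ is not alternating, and is a group of Lie type (or the Tits group) over $\mathbb F_q$ in characteristic $p$, with $r,s\notin\{2,p\}$. We regard $\Li_3(2)$, $\Un_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\Li_2(7)$, $\PSp_4(3)$, $\Un_3(3)$ and $\Li_2(8)$.

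Let $R$ and $S$ be Sylow $r$- and $s$-subgroups of $G$. A maximal subgroup is \emph{relevant} if its index is prime to $rs$. Each $\la R,S^g\ra$ lies in a relevant subgroup. We shall contradict this in three ways.

\begin{lem}\label{l:sub}
Let $K<G$ be quasisimple, with $|K/Z(K)|$ divisible by $r$ and by $s$. Then $K$ is generated by a Sylow $r$-subgroup and a Sylow $s$-subgroup, and so lies in a relevant subgroup.
\end{lem}

\begin{proof}
Use the minimality of $G$ and the fact that $Z(K)\le\Phi(K)$.
\end{proof}

We call an element \emph{regular} if its centralizer has order prime to $p$.

\begin{lem}\label{l:gow}
Suppose that $G\ne{}^2F_4(2)'$ and that $S$ contains a regular element. Then every regular element $z$ lies in a relevant subgroup.
\end{lem}

\begin{proof}
By \cite[Thm. 2]{Gow}, the product of two classes of regular elements contains all nontrivial semisimple elements. So if $y\in S$ is regular and $1\neq x\in R$, then $x=y^gz^h$ for some $g,h\in G$. Thus $z^h\in\la R,S^g\ra$.
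\end{proof}

Put $\nu_r=|N_G(R):R|$. If $M$ is a maximal subgroup containing $R$, then Sylow's theorem shows that $R$ lies in exactly
\[
f_r(M)=|N_G(R):N_M(R)|\le\nu_r
\]
conjugates of $M$. For random $g$, the probability that $\la R,S^g\ra$ lies in a conjugate of a relevant subgroup $M$ is therefore at most $f_r(M)f_s(M)/|G:M|$. We call this number the \emph{contribution} of the class of $M$. The Cauchy--Schwarz inequality gives:

\begin{lem}\label{l:count}
For $\ell\in\{r,s\}$, let $\Sigma_\ell=\sum_M f_\ell(M)^2/|G:M|$, summed over the classes of maximal subgroups of index prime to $\ell$. Then $\Sigma_r\ge1$ or $\Sigma_s\ge 1$.
\end{lem}

\section{Lifting Results}\label{s:lift}

Let $\fX$ and $\fY$ be nonempty classes of finite groups closed under subgroups, quotients and extensions. Let $\pi(\fX)$ be the set of primes that are orders of groups in $\fX$.

\begin{lem}\label{l:supp}
Let $A\le X$ be normal subgroups of a finite group $\Gamma$, with $X/A\in\fX$. Then $X$ has a subgroup $H\in\fX$ such that $X=AH$ and $\Gamma=AN_\Gamma(H)$.
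\end{lem}

\begin{proof}
If a Sylow subgroup $P$ of $A$ is not normal in $\Gamma$, then $\Gamma=AN_\Gamma(P)$, and we apply induction to $N_A(P)\le N_X(P)\le N_\Gamma(P)$. Otherwise $A$ is nilpotent. Let $B$ be its Hall $\pi(\fX)'$-subgroup, so that $X/B\in\fX$. By the Schur--Zassenhaus theorem, $B$ has a complement $H$ in $X$, unique up to $B$-conjugacy. Hence $\Gamma=BN_\Gamma(H)$.
\end{proof}

\begin{prop}\label{p:lift}
Let $A\le G$ be normal subgroups of a finite group $\Gamma$. Assume that each composition factor of $A$ lies in $\fX\cup\fY$, or has order divisible by a prime in $\pi(\fX)$ and by a prime in $\pi(\fY)$. Suppose that $G=\la X,Y\ra$, where $A\le X\cap Y$, $X/A\in\fX$, $Y/A\in\fY$ and $\Gamma=GN_\Gamma(X)=GN_\Gamma(Y)$. Then there are subgroups $H\in\fX$ and $K\in\fY$ with
\[
X=AH,\qquad Y=AK,\qquad G=\la H,K\ra,\qquad \Gamma=GN_\Gamma(H)=GN_\Gamma(K).
\]
\end{prop}

\begin{proof}
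By induction on $|A|$, we may assume that $A$ is minimal normal in $\Gamma$. If $A\in\fX$, take $H=X$, and obtain $K$ by applying Lemma \ref{l:supp} to $A\le Y\le N_\Gamma(Y)$. The case $A\in\fY$ is symmetric.

Otherwise $A$ is a direct power of a simple group whose order is divisible by some $r\in\pi(\fX)$ and some $s\in\pi(\fY)$. Theorem \ref{t:simple} gives $A=\la P,Q\ra$ for a Sylow $r$-subgroup $P$ and a Sylow $s$-subgroup $Q$. Put $N=N_\Gamma(X)\cap N_\Gamma(P)$, so that $N_\Gamma(X)=AN$. Apply Lemma \ref{l:supp} to $N_A(P)\le N_X(P)\le N$ to get $H_0$, and put $H=PH_0$. Then $H\in\fX$ and $X=AH$. Moreover $N_\Gamma(X)=AN_N(H_0)$, and $N_N(H_0)$ normalizes $H$. Construct $K\ge Q$ in the same way. Now $\la H,K\ra$ contains $A$, hence $X$ and $Y$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Apply Proposition \ref{p:lift} with $A=X=Y=G$ and $\Gamma=G\rtimes\Aut(G)$. The condition $\Gamma=GN_\Gamma(H)$ says that $H$ is intravariant. For the first assertion, let $\fX$ and $\fY$ be the classes of $\pi$-groups and of $\sigma$-groups. For the second, use the solvable $\pi$-groups and the solvable $\sigma$-groups. \qed

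\section{Free Profinite Groups}\label{s:free}

We prove Theorem \ref{t:free}. The class $\mathcal C$ is a formation, and the quotient $F$ in question is countably based. By Iwasawa's criterion \cite[\S3.5]{RZ}, it suffices to lift each epimorphism $F\to G/A$, with $G\in\mathcal C$, to an epimorphism $F\to G$.

Let $X/A$ and $Y/A$ be the images of $F(\pi)$ and $F(\sigma)$. Proposition \ref{p:lift}, with $\Gamma=G$, provides a $\pi$-subgroup $H$ and a $\sigma$-subgroup $K$ that cover them and generate $G$. Since the two factors are free of infinite rank, the given maps lift to epimorphisms $F(\pi)\to H$ and $F(\sigma)\to K$. Together these induce the required map. \qed

\section{Classical Groups}\label{s:class}

Let $G=\Omega/Z(\Omega)$ be classical, with natural module $V$ of dimension $n$ over $\mathbb F_{q^u}$ and full isometry group $I$. As in \cite{KL}, we speak of cases $\cL$, $\cU$, $\cS$ and $\cO$. Thus $u=2$ in case $\cU$ and $u=1$ otherwise. In case $\cO$ we have $n\geq7$, with $q$ odd if $n$ is odd. Put $\eps=1$ in case $\cL$ and $\eps=-1$ in case $\cU$. Put $d=(n,q-\eps)$ in these two cases and $d=(2,q-1)$ otherwise. In case $\cL$, a nondegenerate subspace $Y$ means a subspace with a chosen complement $Y^\perp$. We identify $R$ and $S$ with Sylow subgroups of $\Omega$.

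We recall the Sylow structure \cite{We}. For $\ell\in\{r,s\}$, let $e$ be the order of $\eps q$ modulo $\ell$ in cases $\cL,\cU$, and twice the order of $q^2$ in cases $\cS,\cO$. Then $\ell\ge e+1$ and
\[
V=V_0\perp B_1\perp\dots\perp B_m,\qquad \dim B_i=e,\qquad \dim V_0=t,\qquad \ell\nmid|I(V_0)|.
\]
Each \emph{block} $B_i$ carries a cyclic torus of order $c$ divisible by $\ell$. Here $c=q^e-\eps^e$ in cases $\cL,\cU$, and $c=q^{e/2}\pm1$ otherwise. We have $t<e$, except that $t=e$ can occur in case $\cO$. If $t=e$ and $m=1$, then $V$ has minus type.

A Sylow $\ell$-subgroup of $I$ has the form $C\wr P$, where $C$ is Sylow in the torus and $P$ is Sylow in $S_m$. Let $A=C^m\cap\Omega$. Either each block is an irreducible $A$-module, or each is the sum of two irreducible, totally singular \emph{halves}. In the latter case we call $\ell$ \emph{split}. This happens in case $\cU$ when $e$ is even, and in cases $\cS,\cO$ when $c=q^{e/2}-1$ (so $e/2$ is odd). For $n\geq3$ these irreducible modules are nontrivial and pairwise nonisomorphic. We write $e_r$, $m_s$ and so on when the prime needs to be named.

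\subsection{Noncyclic Sylow subgroups}

\begin{prop}\label{p:noncyc}
If $n\ge4$, then $m_r=1$ or $m_s=1$.
\end{prop}

\begin{proof}
Suppose that $m_r,m_s\ge2$ and $e_r\ge e_s$. We use the above notation for the prime $r$.

\smallskip
\noindent Step 1. $e=1$ in cases $\cL,\cU$; $e=2$ in case $\cS$; and case $\cO$ does not occur.
\smallskip

Suppose otherwise. Put $B=B_m$ and $W=B\perp V_0$, and let $x$ generate the copy of $C$ acting on $B$. The minimal $x$-invariant subspaces of $W$ are the points of $V_0$, together with $B$ or its halves. We choose a subspace $Y\le W$ containing none of them. In case $\cL$ we also require that $Y^\perp$ lie in no proper $x$-invariant subspace.

If $t=0$, let $Y\le B$ be a hyperbolic plane in case $\cS$, and a nonsingular point otherwise.

If $t>0$, we take $Y$ isometric to $B$, as follows. In case $\cL$, choose nonzero $b\in B$, $v_0\in V_0$, $\varphi\in B^*$ and $\psi\in V_0^*$ with $\varphi(b)=0$. Put
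\[
Y=\{w+\varphi(w)v_0: w\in B\},\qquad Y^\perp=B_1\oplus\dots\oplus B_{m-1}\oplus\{w+\psi(w)b:w\in V_0\}.
\]
In the other cases, let $Y$ be the image of $B$ under an isometry $w\mapsto w+\lambda(w,z)z$. Here $\lambda\ne0$ and $z=b+v_0$, where $0\ne v_0\in V_0$, the vector $0\neq b\in B$ lies in neither half, and $1+\lambda(b,b)\ne0$. Then $Y\cap V_0=0$ and $Y\cap B=b^\perp\cap B$, as required.

Such an isometry exists. In general, take $b$ singular, and in case $\cO$ take $v_0$ nonsingular. This fails only in case $\cO$ with $e=2$, where $q\ne3$ since $r\mid q^2-1$. There we choose $b$ with $\mathsf Q(b)\notin\{0,\pm\mathsf Q(v_0)\}$, where $\mathsf Q$ is the quadratic form. If $q=2$, then $V_0$ is a hyperbolic plane and we take $v_0$ singular.

Let $K$ be the subgroup of $\Omega$ acting as $\Omega(U)$ on $U=Y^\perp$ and trivially on $Y$. (If $Y$ is a nonsingular point in case $\cO$ with $q$ even, then $K\cong\Sp_{n-2}(q)$.) We have $\dim U>e\geq e_s$, and $K$ is quasisimple. So Lemma \ref{l:sub} gives $K=\la R_0,S_0\ra$. By the choice of $Y$, we may take the Sylow $r$-subgroup $R_0$ inside $\Omega(B_1\perp\dots\perp B_{m-1})$. Then $\la R_0,x\ra$ is an $r$-group, and it suffices to show that $\la K,x\ra=\Omega$.

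In cases $\cU,\cS,\cO$, take a hyperbolic pair $v,w$ in $B_1\perp\dots\perp B_{m-1}$. Both vectors are fixed by $x$. Let $Q_v$ be the unipotent radical of the stabilizer of $\la v\ra$. Modulo the transvections with centre $v$, which lie in $K$, it is isomorphic to $v^\perp/\la v\ra$. The subgroup $K\cap Q_v$ corresponds to $(U\cap v^\perp)/\la v\ra$. Since $\bigcap_iY^{x^i}=0$, the subspaces $U^{x^i}$ span $V$. Hence $Q_v\le\la K,x\ra$, and likewise $Q_w\le\la K,x\ra$. These opposite unipotent radicals generate $\Omega$. In case $\cL$, argue in the same way with a vector $v\in B_1$ and a covector supported on $B_1$ that is nonzero on $v$.

\smallskip
\noindent Step 2. $G$ is $\Li_4^\eps(q)$, $\Un_5(2)$ or $\Sp_6(2)$.
\smallskip

Suppose not. Write $V=H\perp U$ with $H$ a hyperbolic plane. Put $J=\Omega(H)\cong\SL_2(q)$ and $K=\Omega(U)$. Again $K$ is quasisimple and $K=\la R_0,S_0\ra$. By Step 1, the Sylow subgroups $R_0$ and $S_0$ have no nonzero fixed vectors on $U$ or $U^*$.

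Let $Z$ be a root subgroup of $J$ and let $Q=O_p(N_\Omega(Z))$. As an $\mathbb F_pK$-module, $Q/Z$ is the irreducible module $U$. In case $\cL$ it is instead the sum of the nonisomorphic irreducibles $U$ and $U^*$. The group $QK$ is perfect and centralizes $Z$, so $Z\le\Phi(QK)$.

Let $E$ be $U$ or $U^*$. Exactly $|H^1(K,E)|$ complements to $E$ in $EK$ contain $R_0$. Each of them contains exactly one of the $|E|$ subgroups $S_0^y$ with $y\in E$. As $|H^1(K,E)|<|E|$ by \cite[Thm. A]{AG2}, some $y$ satisfies $\la R_0,S_0^y\ra=EK$. It follows that $\la R_0,S_0^y\ra=QK$ for some $y\in Q$.

Since $r\mid q^2-1$, some $r$-element $x\in J$ does not normalize $Z$. It centralizes $R_0$, and $Q^x$ is opposite to $Q$. So the $r$-group $\la R_0,x\ra$ and $S_0^y$ generate $\Omega$, a contradiction.

\smallskip
\noindent Step 3. The three remaining cases.
\smallskip

Apply Lemma \ref{l:sub} to $\PSp_4(q)<\Li_4^\eps(q)$, $\Li_2(11)<\Un_5(2)$ and $A_8<\Sp_6(2)$. In each case the only maximal overgroup is the normalizer \cite{BHR}, and its index is divisible by $r$.
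\end{proof}

For the rest of this section, assume that $n\ge5$ and $G\ne\mathrm P\Omega_8^+(q)$. We may assume that $m_s=1$. Then $S$ is cyclic, $e_s\ge n/2$ and $s>n/2$. If also $m_r=1$ and one of the primes is not split, we choose the notation so that $s$ is not split.

\subsection{Sylow normalizers}

Define $t_0$ and $D(t)$ by the following table, and put $D=D(t_0)$.
\[
\begin{array}{c|l|l}
 & t_0 & D(t)\\ \hline
\cL,\cU & \text{largest integer}<n/2 & t^2-t+n-1\\
\cS & \text{largest even integer}<n/2 & (t^2+n)/2\\
\cO & \text{largest integer}\le n/2\text{ with }t_0\equiv n\bmod 2 & (t^2-2t+n)/2
\end{array}
\]

\begin{lem}\label{l:nu}
For $\ell\in\{r,s\}$ we have $\nu_\ell\le q^D/d$.
\end{lem}

\begin{proof}
Write $m=\sum a_i\ell^i$ in base $\ell$, and note that $c_{\ell'}\le(c-1)/(\ell-1)$.

Suppose that $e\ge2$, and put $b=ec_{\ell'}$. The known structure of Sylow normalizers \cite{AF,An} gives
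\begin{equation}\label{e:nu}
\nu_\ell=\frac{|G|}{|I|}\,|I(V_0)|\prod_i a_i!\,\bigl(b(\ell-1)^i\bigr)^{a_i}.
\end{equation}
For $i\ge1$ we have $a_i(\ell-1)^i\le2^{\ell^i-1}\le b^{\ell^i-1}$, so the product is at most $a_0!\,b^m$. This is at most $m!\,(c-1)^m$, since $e\le\ell-1$. If $e=2$ it is at most $2(c-1)^m$, since $a!(2/a)^a\le2$ for all $a\geq1$. Thus
\[
\nu_\ell\le\eta\, m!\,q^{D(t)}/d,
\]
where $m!$ may be replaced by $2$ if $e=2$. Here $\eta=2$ if $t=0$ in case $\cL$ or $t=2$ in case $\cO$, and $\eta=1$ otherwise.

If $m=1$, then $t\le t_0$, and $D(t)<D$ when $\eta=2$. If $e=2$, then $D-D(t)\ge2$. If $m\ge2$ and $e\ge3$, then $n=em+t$ gives $t_0-t\ge m-1$ and $t_0\ge m$ in cases $\cL,\cU$, and $t_0-t\ge2m-2$ in cases $\cS,\cO$. In all cases $D-D(t)\ge m(m-1)$, and $2\cdot m!\le2^{m(m-1)}$. This proves the lemma for $e\geq2$.

If $e=1$, the Sylow normalizer is monomial \cite[Thm. 5.14]{Ma2}. So $\nu_\ell\le c_{\ell'}^{\,n-1}\kappa\, d_\ell/d$, where
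\[
\kappa=|N_{S_n}(P):P|=\prod_i a_i!\,(\ell-1)^{ia_i}\le(\ell-1)^{-1+\sum(i+1)a_i}.
\]
We have $\sum(i+1)a_i\le n$. If $d_\ell>1$, then $\sum(i+1)a_i\le2n/3$ and $d_\ell\le n\le4\cdot2^{n/3}$. Hence $\nu_\ell\le4q^{n-1}/d\le q^D/d$.
\end{proof}

\subsection{Reducible subgroups}

Call $G$ \emph{tight} if it is $\Li_n(2)$ with $n$ odd, or $\Omega_n^-(2)$ with $4\mid n$. Let $g\in I$ be uniformly random, so that $S^g$ is a uniformly random Sylow $s$-subgroup.

\begin{lem}\label{l:red}
The probability that $\la R,S^g\ra$ is reducible, or (in case $\cS$ with $q$ even) fixes a quadratic form polarizing to the given form, is at most $0.7$. If $G$ is tight, it is at most $7/8$.
\end{lem}

\begin{proof}
Let $A\le R$ and $B_1$ refer to the prime $r$, and let $B$ be the block of $S^g$. We claim that if $\la R,S^g\ra$ is reducible, then one of the following holds.
\begin{enumerate}
\item $S^g$ centralizes a minimal $A$-submodule of $V$ (or of $V^*$, in case $\cL$).
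\item Both primes are split, and a half of $B$ is perpendicular to a half of $B_1$.
\end{enumerate}
Let $X$ be a minimal invariant subspace. In case $\cL$, either $X\le C_V(S^g)$ or $X\ge B$, and (1) holds. In the other cases, if $X$ is nondegenerate, then $S^g$ centralizes $X$ or $X^\perp$. So suppose that $X$ is totally isotropic and not centralized by $S^g$. Then $s$ is split and $X$ contains a half of $B$. If $r$ were not split, we would have $X\le C_V(R)$. Then $t_r\ge e_s\ge n/2$ and $m_r=1$, contrary to our choice of notation. So $r$ is split. Now $X$ is the sum of its intersections with $C_V(R)$ and the blocks of $A$, and is therefore perpendicular to a half of $B_1$. This proves the claim.

Let $p_1$ and $p_2$ be the probabilities of (1) and (2), and let $p_3$ be that of an invariant quadratic form. We establish the following bounds.
\[
\begin{array}{l|ccc}
 & p_1&p_2&p_3\\ \hline
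\cL,\text{ not tight} & 1/2&0&0\\
\cL,\text{ tight} & 0.845&0&0\\
\cU & 1/4&3/8&0\\
\cS,\ G\neq\Sp_6(2) & 1/4&1/8&0.323\\
\Sp_6(2)&1/7&1/8&3/7\\
\cO,\ q\ge3 & 0.51&1/8&0\\
\cO,\ q=2,\text{ not tight} & 5/12&9/32&0
\end{array}
\]
For tight orthogonal groups we show that $p_1+p_2\le7/8$.

\smallskip
\emph{The bound on $p_2$.} Let $W$ be totally singular of dimension $h$. The proportion of nonzero singular vectors perpendicular to $W$ is at most $q^{-uh}$, with an extra term $q^{1-un/2}$ if $V$ has plus type or is unitary of even dimension. Apply this with $h=e_s/2$ to one vector from each half of $B_1$. There are four pairs of halves.

In case $\cU$ we have $h\ge2$, so $p_2\le4(2^{-4}+2^{-5})=3/8$. In cases $\cS,\cO$ we have $h\ge3$, so $p_2\le1/8$ if $q\ge4$. If $q\le3$, then $e_r\ge6$ and we may use a second vector from the same half. Its conditional probability is bounded by the same expression, with $(n-2,h-1)$ in place of $(n,h)$. This gives $p_2\le1/8$, except for $\Omega_n^+(2)$, where $n\geq 10$ and $p_2\le4\cdot\frac3{16}\cdot\frac38=\frac9{32}$.

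\smallskip
\emph{The bound on $p_3$.} The group $R$ fixes $q^{t_r}$ quadratic forms. Of the $q^{n/2}(q^{n/2}\pm1)/2$ forms of a given type, $S$ fixes at most $q^{t_s/2}(q^{t_s/2}+1)/2$. Hence
\[
p_3\le \frac{q^{3t_0/2}(q^{t_0/2}+1)}{q^{n/2}(q^{n/2}-1)}.
\]
This is $3/7$ for $\Sp_6(2)$, and is otherwise at most $10/31$, the value for $\Sp_{10}(2)$.

\smallskip
\emph{The bound on $p_1$.} A given nonzero vector is fixed by $S^g$ with probability at most $\beta=c_0q^{-ue_s}$. In cases $\cL,\cS$ we can take $c_0=1$. In cases $\cU,\cO$ we can take $c_0=5/3$ if $q=2$ and $c_0=7/3$ otherwise. Indeed, a nondegenerate $t$-space has at most $2q^{ut-1}$ nonzero vectors of a given norm (at most $\frac32q^{ut-1}$ if $q=2$), whereas $V$ has at least $0.92\,q^{un-1}$. For $\Sp_6(2)$ we can take $\beta=3/63$.

Suppose that $m_r\ge2$, so that $t_r\le n/3$. The number of minimal $A$-submodules is at most
\[
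\lambda=\frac{q^{ut_r}-1}{q^u-1}+(n-t_r),
\]
and the last term may be halved if $q=2$ and $G$ is not unitary. We have $p_1\le\lambda\beta$, or $p_1\le2\lambda\beta$ in case $\cL$. These bounds decay exponentially with $n$ and give the values in the table. The largest are $3/4$, $5/8$, $1/2$ and $0.495$, for the tight groups $\Li_5(2)$, $\Omega_8^-(2)$, $\Li_7(2)$ and $\Omega_{12}^-(2)$. (For $\Omega_{12}^+(2)$, note that $e_s\ge8$.)

Suppose that $m_r=1$ and $t_r+t_s<n$. Then $t_s<e_r$, so $C_V(S^g)$ contains neither $B_1$ nor a half of it. Counting the points of $C_V(R)$ gives
\[
p_1\le \frac{c_0\,q^{-u(n-t_r-t_s)}}{q^u-1},
\]
doubled in case $\cL$. We have $n-t_r-t_s\ge2$ when $n$ is even, so this suffices unless $G$ is $\Sp_6(2)$, or $\Li_n(2)$ with $n$ odd. In the first case $p_1\le3\beta=1/7$. In the second, two random subspaces whose dimensions sum to less than $n$ meet trivially with probability at least $\prod_{i\ge2}(1-2^{-i})>0.5775$. Hence $p_1<0.845$.

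Finally, suppose that $t_r=t_s=n/2$, so that $V$ has minus type. By \cite[Thm. 1.1]{GIM}, two random nondegenerate subspaces of complementary even dimensions and prescribed types meet nontrivially with probability at most $3/(2q)$. The space $C_V(S^g)$ can contain $B_1$ or a half of it only if $r$ is split and $s$ is not. In that event $p_2=0$ and $e_s\ge6$, and we must add $2\beta$ to the bound. This is less than $1/8$, and less than $0.01$ if $q\ge3$. The result follows.
\end{proof}

\subsection{Irreducible subgroups}

Let $\mathcal M$ be the set of irreducible relevant subgroups, omitting $\Or_n^\pm(q)$ in case $\cS$. In this subsection $e=e_s$, $t=t_s$ and $\delta=n^2-t^2$. The letter $k$ denotes a prime.

\begin{lem}
Each $M\in\mathcal M$ is one of the following.
\begin{enumerate}
\item A subgroup of one of the types $X$ in Table \ref{tab:large}, where $X$ contains a conjugate of $S$.
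\item $G_2(q)$ in $\Omega_7(q)$ or $\Sp_6(q)$.
\item A \emph{small} subgroup: the stabilizer of a decomposition into $1$-spaces, the normalizer of a Singer torus with $n$ prime, a member of $\mathcal C_6$, or a member of $\mathcal S$ not in \textup{(2)}.
\end{enumerate}
\end{lem}

\begin{proof}
We use Aschbacher's theorem in the form given in \cite{KL}. Recall that $S$ is cyclic and $s>n/2$. Every element of order $s$ has $e$ distinct nontrivial eigenvalues, each of multiplicity one.

Suppose that $M$ permutes at least two similar nondegenerate summands, or tensor factors, of dimension at least $2$. Then $S$ normalizes each of them, and $M$ has noncyclic Sylow $s$-subgroups. In a tensor product of two factors, an element of order $s$ from one factor has repeated nontrivial eigenvalues. So these cases do not occur. In a field extension subgroup of degree $k$, the group $S$ is linear over the larger field unless $k=s=n$. The remaining classes are those listed.
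\end{proof}

\begin{table}[ht]
\caption{The last column bounds the total contribution of the row.}\label{tab:large}
\[
\begin{array}{c|l|c|l|l|l}
 & X & e/e' & \Delta & \min(\Delta-D) & \\ \hline
\cL,\cU & \GL^\eps_{n/k}(q^k)\ (k<n),\ \GL_{n/2}(q^2) & k & \delta(1-1/k) & 9\ (n=6) & 13q^{-9}\\
 & \GL_n^\pm(q^{1/k}) & 1 & (\delta-e)(1-1/k) & 3\ (n=5) & 13q^{-3}\\
 & \Sp_n(q) & 1 & \delta/2-e & 5\ (n=6) & 6q^{-5}\\
 & \Or_n(q),\ q\text{ odd} & 1 & \delta/2 & 6\ (n=5) & 12q^{-6}\\ \hline
\cS & \Sp_{n/k}(q^k) & k & \delta(1-1/k)/2 & 7\ (n=6) & 18q^{-7}\\
 & \GL^\pm_{n/2}(q),\ q\text{ odd} & 2 & \delta/4+e/2 & 5\ (n=6) & 24q^{-5}\\
 & \Sp_n(q^{1/k}) & 1 & \delta(1-1/k)/2 & 3\ (n=6) & 7q^{-3}\\ \hline
\cO & \Or_4^-(q^2),\ n=8 & 2 & \delta/4 & 4 & 12q^{-4}\\
 & \Or_{n/k}(q^k),\ n\ge9 & k & \delta(1-1/k)/2 & 9\ (n=12) & 13q^{-9}\\
 & \GL^\pm_{n/2}(q) & 2 & \delta/4-e/2 & 9\ (n=10) & 48q^{-9}\\
 & \Or_n(q^{1/k}) & 1 & (\delta/2-e)(1-1/k) & 3\ (n=7) & 7q^{-3}
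\end{array}
\]
\end{table}

\begin{lem}\label{l:large}
Suppose that $G\ne\Omega_8^-(2)$. The subgroups in \textup{(1)} and \textup{(2)} contribute at most $0.22$, and at most $0.03$ if $G$ is tight.
\end{lem}

\begin{proof}
Let $X$ be $I$ or a group in Table \ref{tab:large}. Its Sylow $s$-subgroup is cyclic. On the natural module of $X$ it has a single block, of dimension $e'$ say. Hence the number of Sylow $s$-subgroups is
\[
n_s(X)=\frac{|X|}{|X_0|\,c'e'}=\frac{a(X)\,q^{\delta(X)}}{e'}.
\]
Here $X_0$ is the isometry group of the fixed space, $c'$ is the order of the torus of the block, and $\delta(X)$ is the degree in $q$ of this expression. In particular $\delta(I)$ is $\delta-e$ in cases $\cL,\cU$, is $\delta/2$ in case $\cS$, and is $\delta/2-e$ in case $\cO$.

The order formulae give $a(X)\le2$, and $a(X)\le3/2$ unless $X$ is orthogonal. They also give $a(I)\ge1/3$, except that $a(\GL_n(2))\ge1/4$. For example, for $X=\GL^\pm_n(q)$ we have $a(X)=\prod(1-(\pm q)^{-i})$, taken over $t<i\le n$ with $i\ne e$. For even-dimensional orthogonal groups with $t<e$, we have
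\[
a(X)=\frac{(1+x)(1+y)}{1+xy}\prod_{t/2<i\le n/2,\ i\ne e/2}(1-q^{-2i}),
\]
where $x=\pm q^{-e/2}$ and $y=\pm q^{-t/2}$ (with $y=1$ if $t=0$). So if $M$ has type $X$ and $\Delta=\delta(I)-\delta(X)$, then
\[
\frac{f_s(M)}{|G:M|}=\frac{n_s(X)}{n_s(I)}\le6\,\frac e{e'}\,q^{-\Delta}.
\]
Each type gives at most $d$ classes, or $2d$ for orthogonal groups of plus type \cite[\S3.5]{KL}. By Lemma \ref{l:nu}, a type therefore contributes at most $6(e/e')q^{D-\Delta}$, doubled for plus type.

The values of $\Delta$ are given in the table. We have $t\le t_0$. For field extensions, $k$ divides $t$, and $t/k$ is even in case $\cS$. For $\GL^\pm_{n/2}(q)$ we have $t<n/2$. With these restrictions, $\Delta-D$ grows quadratically in $n$ and has the least value shown. Summing over $k$ and the signs gives the last column.

In (2) there are $d$ classes, of index $q^3(q^4-1)/d$. So $e_r=e_s=6$ and $f_r(M),f_s(M)\le(q+1)/d$. The contribution is at most $(q+1)^2/(q^3(q^4-1))$.

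Now add, recalling that subfield subgroups require $q\ge4$. The largest totals are
\[
\tfrac{13}{2^9}+\tfrac{6}{2^5}<0.22\ \ (\cL,\cU,\ q=2),\qquad
\tfrac{13}{4^9}+\tfrac{13}{4^3}+\tfrac6{4^5}<0.22\ \ (\cL,\ q=4),\qquad
\tfrac{18}{2^7}+\tfrac9{120}<0.22\ \ (\cS,\ q=2).
\]
A tight group has only field extension subgroups of its own type, and these contribute at most $13/2^9$.
\end{proof}

\begin{lem}\label{l:small}
The small subgroups contribute less than $0.07$, unless $G$ is $\Un_n(2)$ with $n\le7$, $\Sp_8(2)$, $\Omega_7(3)$, $\Omega_{10}^-(2)$ or $\Omega_{12}^-(2)$.
\end{lem}

\begin{proof}
Let $w$ be the sum of the orders of class representatives of the small subgroups. Put $\gamma=\dim G-2D$, where $\dim G$ is the dimension of the algebraic group. By Lemma \ref{l:nu}, the contribution is at most
\[
\theta=\frac{q^{2D}w}{d^2|G|}\le2wq^{-\gamma}.
\]
The values of $\gamma$ are as follows.
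\[
\begin{array}{c|l|l}
 & n\le 12 & \text{all }n\\ \hline
\cL,\cU & 12,21,24,37,40,57,60,81\quad(n=5,\dots,12) & \gamma\ge(n^2-1)/2\\
\cS & 11,24,29,50\quad(n=6,8,10,12) & \gamma\ge(n^2+2n-4)/4\\
\cO & 11,12,24,27,29,30\quad(n=7,\dots,12) & \gamma\ge(n^2-2n)/4
\end{array}
\]
In case $\cO$ we also need $\gamma=50,53,55,56,84,87,89$ for $n=13,\dots,19$.

For $n\le12$, the small subgroups and their numbers of classes are tabulated in \cite[Ch. 8]{BHR}. Each has bounded order or order $O(q^{\gamma-4})$, so only small $q$ need attention. Inspection gives $\theta<0.07$, apart from the stated exceptions. The closest cases are these.
\[
\begin{array}{l|l|l}
G & \text{small subgroups} & \theta<\\ \hline
\Li_5(2) & 31{:}5 & 0.064\\
\Un_5(3) & 4^4{:}S_5,\ 61{:}5 & 0.064\\
\Omega_8^-(2) & \Li_2(7) & 0.056\\
\Li_5(3) & M_{11}\text{ (twice)},\ 121{:}5 & 0.037\\
\Omega_7(5) & \Sp_6(2)\text{ (twice)},\ 2^6{:}A_7 & 0.033
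\end{array}
\]

Now let $n\ge13$. First consider the monomial subgroups, and the groups with socle $A_{n+1}$ or $A_{n+2}$ acting on the fully deleted permutation module. The former have order at most $(q+1)^{n-1}n!$ and form at most four classes. The latter occur only in cases $\cS,\cO$, have order at most $(n+2)!$, and form at most $2d^2$ classes for each degree. Together they add less than $0.03$ to $\theta$. The worst cases are $\Omega_{14}^\pm(2)$ and $\Omega_{16}^\pm(2)$, and $A_{18}$ does not embed in the latter in this way.

Every other small subgroup has order less than $q^{3un}$. If $n\le16$ and $G$ is not linear, it has order less than $q^{u(2n+4)}$. These bounds are clear for the geometric subgroups, and for $\mathcal S$ they follow from \cite[Thms. 4.1 and 4.2]{Li}.

For $13\le n\le16$, the order is therefore less than $q^{\gamma-20}$. The lists of irreducible representations in \cite{HM,Lu} show, very crudely, that there are fewer than $10^4$ classes. These add less than $0.02$.

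For $n\ge17$ we have $\gamma-3un\ge30$. By \cite[Thm. 1.1]{Ha}, $G$ has fewer than $2n^{5.2}+n\log_2\log_2q^u$ classes of maximal subgroups. These add less than $0.03$, the worst case being $n=20$ and $q=2$ in case $\cO$.
\end{proof}

\begin{prop}
The counterexample $G$ is not a classical group with $n\ge5$, other than possibly $\mathrm P\Omega_8^+(q)$.
\end{prop}

\begin{proof}
Outside the listed exceptions, Lemmas \ref{l:red}, \ref{l:large} and \ref{l:small} show that $\la R,S^g\ra\ne G$ with probability at most $0.7+0.22+0.07<1$, or $0.875+0.03+0.07<1$ if $G$ is tight.

For the exceptions we compute $\nu_\ell$ as in Lemma \ref{l:nu}, using \eqref{e:nu} when $e\geq 2$, and take the maximal subgroups from \cite{Atlas,BHR}. In the next table, $f$ bounds $f_r$ and $f_s$ on $\mathcal M$, and $\mu$ bounds the sum of $1/|G:M|$ over the classes in $\mathcal M$.
\[
\begin{array}{l|l|r|l|l}
G & \ell:\nu_\ell & f & \mu & f^2\mu<\\ \hline
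\Un_5(2) & 3{:}4,\ 5{:}12,\ 11{:}5 & 12 & 7.6\cdot10^{-4} & 0.11\\
\Un_6(2) & 3{:}8,\ 5{:}24,\ 7{:}6,\ 11{:}5 & 8 & 2.8\cdot10^{-3} & 0.18\\
\Un_7(2) & 3{:}8,\ 5{:}2592,\ 7{:}54,\ 11{:}90,\ 43{:}7 & 2592 & 1.7\cdot10^{-8} & 0.12\\
\Sp_8(2) & 3{:}8,\ 5{:}32,\ 7{:}36,\ 17{:}8 & 36 & 1.4\cdot10^{-4} & 0.19\\
\Omega_7(3) & 5{:}96,\ 7{:}12,\ 13{:}6 & 6 & 2.7\cdot10^{-3} & 0.10\\
\Omega_8^-(2) & 3{:}4,\ 5{:}144,\ 7{:}18,\ 17{:}4 & 18 & 4.3\cdot10^{-5} & 0.02\\
\Omega_{10}^-(2) & 3{:}16,\ 5{:}96,\ 7{:}360,\ 11{:}15,\ 17{:}8 & 96 & 1.2\cdot10^{-5} & 0.12
\end{array}
\]
Where $f<\nu_\ell$, we have used the following facts about the index of a Sylow $\ell$-subgroup in its normalizer in $M\in\mathcal M$.
\begin{itemize}
\item In $\Un_6(2)$ it is at least $4$ for $\ell=5$.
\item In $\Omega_7(3)$ it is at least $16$ for $\ell=5$, and at least $3$ for $\ell=7$.
\item In $\Omega_8^-(2)$ it is $12$ for $\ell=5$, where $M=\Li_2(16).2$.
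\item In $\Omega_{10}^-(2)$ it is $360$ for $\ell=7$, where $M=A_{12}$.
\end{itemize}
Together with Lemma \ref{l:red}, this suffices in each case.

For $\Omega_{12}^-(2)$, the only large term in $\theta$ comes from $M=A_{13}$, which has index greater than $10^{10}$. Here $f_7(M)=155520/2160=72$, and $\nu_\ell\le288$ for all other odd $\ell$. So the conclusion of Lemma \ref{l:small} holds for this group too.
\end{proof}

\section{Classical Groups of Small Dimension}\label{s:low}

We keep the notation of Section \ref{s:class}. The maximal subgroups of the groups below are listed in \cite[Ch. 8]{BHR}.

\begin{prop}
The counterexample $G$ is not classical.
\end{prop}

\begin{proof}
\emph{$G=\Li_2(q)$.} Every nontrivial semisimple element is regular. Suppose that $q=8$ or $q\ge13$. An element of order $(q+1)/d$ lies only in a dihedral maximal subgroup. An element of order $(q-1)/d$ lies only in dihedral and Borel maximal subgroups. Lemma \ref{l:gow} then says that $r$ divides both $q+1$ and $q-1$, which is absurd. For $q=11$, an element of order $6$ shows that $r=s=3$, and this also holds for $q=7$. But $\Li_2(p)$ is a quotient of the modular group, so it is generated by two elements of order $3$.

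\smallskip
\emph{$G=\Li_3^\eps(q)$, $q\ge3$.} Both Sylow subgroups contain regular elements. Let $z_1$ and $z_2$ generate maximal tori of orders $(q^2+\eps q+1)/d$ and $(q^2-1)/d$.

If $e_s=3$, a relevant subgroup is a conjugate of $N_G(\la z_1\ra)$, a subgroup defined over a subfield, $\Li_2(7)$, or $A_7<\Un_3(5)$. None has an element of the order of $z_2$, contrary to Lemma \ref{l:gow}.

So $r$ and $s$ divide $q^2-1$. The only maximal overgroup of $z_1$ is $\la z_1\ra.3$, except for $\Li_2(7)<\Li_3(4)$ and $A_7<\Un_3(5)$. Lemma \ref{l:gow} forces $r=s=3$ and $G\ne\Li_3(4)$. If $G\ne\Un_3(5)$, then $G$ is generated by an involution and an element of order $3$ \cite{PT}, and hence by two elements of order $3$. In $\Un_3(5)$, the groups $A_7$ and $M_{10}$ each give three classes, and $\Sigma_3=3\cdot2^2/50+3/175<1$.

\smallskip
\emph{$G=\Li_4^\eps(q)$, $q\ge3$.} By Proposition \ref{p:noncyc} we may assume that $e_s\in\{3,4\}$, so $S$ contains a regular element. Suppose that $G\ne\Un_4(3)$.

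If $e_s=4$, let $z$ generate a maximal torus of order $(q^3-\eps)/d\ge13$. Relevant subgroups of type $\GL_2(q^2)$, $\Sp_4(q)$ or $\Or_4^-(q)$, and relevant parabolic subgroups, have order not divisible by that of $z$. The other candidates are subfield subgroups, $2^4.A_6$, $2^4.S_6$, $A_7$ and $\Un_4(2)$. Their semisimple elements have smaller order than $z$.

If $e_s=3$, let $z$ generate a maximal torus of order $(q^2+1)(q+\eps)/d\ge20$. It fixes no subspace of dimension $1$ or $3$. The other candidates are subgroups defined over a subfield and $A_7$, and again their semisimple elements have smaller order. Both cases contradict Lemma \ref{l:gow}.

In $\Un_4(3)$ we have $\nu_5=4$ and $\nu_7=3$. The reciprocal indices of the classes of order divisible by $5$ or $7$ sum to less than $0.047$, so Lemma \ref{l:count} applies.

\smallskip
\emph{$G=\PSp_4(q)$, $q\ge3$.} We may assume that $s\mid q^2+1$, so $S$ contains a regular element. A relevant subgroup is $\Li_2(q^2).2$, a subfield subgroup of odd degree, ${}^2B_2(q)$, or one of $2^4.A_5$, $2^4.S_5$, $A_6$, $S_6$. The last four require $|S|=5$, and so $q=3$ or $q\ge13$.

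For $q\ne3,5$, let $z$ have eigenvalues $\zeta^{\pm1},\zeta^{\pm2}$, where $\zeta$ has order $q+1$. Then $z$ is regular of order $q+1$. Elements of $\Sp_2(q^2)$ or $\Omega_4^-(q)$ of order dividing $q+1$ have a repeated eigenvalue, but $z^2$ does not. So $z$ lies in no $\Li_2(q^2).2$. Element orders exclude the other candidates, contrary to Lemma \ref{l:gow}.

For $q=3$ we have $r=s=5$ and $\Sigma_5=2^2/27+1/36$. For $q=5$, the only candidate has index $300$, so $r=s=13$ and $\Sigma_{13}=1/300$.

\smallskip
\emph{$G=\mathrm P\Omega_8^+(q)$.} There is a maximal subgroup $\Omega_7(q)$ of index $q^3(q^4-1)/d$, and its order is divisible by every prime divisor of $|G|$. So Lemma \ref{l:sub} gives $e_r=e_s=6$. We use the list in \cite{Kl}.

If $\la R,S^g\ra$ fixes a $2$-space, then it fixes a point. Up to triality, the point stabilizers are $3d$ classes of $\Omega_7(q)$, with $f_r,f_s\le(q+1)/d$, and three parabolic classes, with $f_r,f_s\le2$. They contribute at most
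\[
\frac{3(q+1)^2}{q^3(q^4-1)}+\frac{12(q-1)}{(q^4-1)(q^3+1)}<0.32.
\]
The remaining candidates are the groups defined over subfields (including the twisted types), $\mathrm{PGL}_3^\pm(q)$, and groups of bounded order. By \eqref{e:nu}, $\nu_\ell\le6(q+1)(q^3+1)/(7d^2)$.

For $q=2$ we have $\nu_7=6$, and $A_9$ contributes at most $3\cdot6^2/960$. For $q=3$ we have $\nu_\ell\le24$, and $\Omega_8^+(2)$ contributes at most $4\cdot24^2/28431$. For $q\ge4$ we have $\nu_\ell\le q^5/2$ and $|G|>q^{28}/5$, while the orders of the class representatives sum to less than $q^{16}$. They contribute less than $2q^{-2}$. In every case the total is less than $1$.
\end{proof}

\section{Exceptional Groups}\label{s:exc}

The maximal subgroups are listed in \cite{BHR} for ${}^2B_2$, ${}^2G_2$, $G_2$ and ${}^3D_4$, in \cite{Ma1} (corrected in \cite{Cr}) for ${}^2F_4$, and in \cite{Cr} for $F_4$ and $E_6^\pm$.

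\begin{prop}
The counterexample $G$ is not of type ${}^2B_2$, ${}^2G_2$, $G_2$ or ${}^2F_4$.
\end{prop}

\begin{proof}
In ${}^2B_2(q)$ and ${}^2G_2(q)$, the nontrivial elements of $S$ are regular. For each sign, an element of order $q\pm\sqrt{pq}+1$ has a unique maximal overgroup, of order $2p(q\pm\sqrt{pq}+1)$. These two subgroups cannot both be relevant, contrary to Lemma \ref{l:gow}.

Let $G=G_2(q)$. If $r\mid q+\eps$ with $\eps=\pm1$, consider $K=\SL_3^\eps(q)$. Its only maximal overgroup $K.2$ has index $q^3(q^3+\eps)/2$, which is divisible by $r$. So $s\nmid|K|$ by Lemma \ref{l:sub}. In all cases we may therefore assume that $s\ge7$ divides $q^2-\eps q+1$ for some sign $\eps$, and then $S$ contains a regular element.

Let $z$ be regular of order $q^2+\eps q+1$. If $q\ge5$, no maximal subgroup of order divisible by $s$ has an element of this order. For $q=4$ the only exception is $\Li_2(13)$ with $s=7$. By symmetry between $r$ and $s$, this leaves only $r=s=7$, where
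\[
\Sigma_7\le18^2\bigl(\tfrac1{416}+\tfrac1{2080}+\tfrac1{20800}+\tfrac1{230400}\bigr)<1.
\]
For $q=3$ we have $\nu_7=\nu_{13}=6$, and the reciprocal indices of all classes sum to less than $0.018$.

Let $G={}^2F_4(q)$ with $q\ge8$; see \cite{Ma1}. If $\ell\ge5$, the Sylow normalizer lies in the normalizer of a torus of order at most $(q+\sqrt{2q}+1)^2$, with quotient of order at most $96$. If $\ell=3$, it lies in $\SU_3(q).2$, and $\nu_3\le q^2$. So $\nu_\ell\le q^4$ in both cases. There are at most $3q$ classes of maximal subgroups, all of index greater than $q^{10}$. Hence $\Sigma_\ell\le3/q$.

The Tits group has eight classes of maximal subgroups, of index at least $1600$ \cite{Atlas}. Here $\nu_3=8$, $\nu_{13}=6$ and $\Sigma_5=4^2/2304+1/14976$. So Lemma \ref{l:count} applies.
\end{proof}

For the remaining types we show that $\Sigma_\ell<1$ for every odd prime $\ell\ne p$. Let $j$ be the order of $q$ modulo $\ell$, and write $\Phi_j=\Phi_j(q)$. By \cite[Thm. 5.14]{Ma2}, the Sylow $\ell$-normalizer lies in the normalizer of a Sylow $j$-torus $T$. Thus $\nu_\ell$ is at most the $\ell'$-part of $|N(T)|$.

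Table \ref{tab:exc} gives $|N(T)|=|W_j|\cdot|C(T)|$ in the simply connected group, where $W_j$ is the relative Weyl group \cite{BMM}. For ${}^2E_6$, replace $q$ by $-q$. The last column follows because $\ell\mid\Phi_j$ and $\ell\equiv1\bmod j$. (For $E_6^\pm(2)$, direct evaluation gives $\nu_\ell\le864$.)

\begin{table}[ht]
\caption{Normalizers of Sylow tori.}\label{tab:exc}
\small
\begin{tabular}{l|p{11.2cm}|l}
 & $j$: $|N(T)|$ & $\nu_\ell\le$\\ \hline
${}^3D_4$ & $1,2$: $12(q\mp1)(q^3\mp1)$; \ $3,6$: $24\Phi_j^2$; \ $12$: $4\Phi_{12}$ & $\frac{24}{49}\Phi_3^2$\\ \hline
$F_4$ & $1,2$: $1152\Phi_j^4$; \ $3,6$: $72\Phi_j^2$; \ $4$: $96\Phi_4^2$; \ $8,12$: $j\Phi_j$ & $4(q+1)^4$\\ \hline
$E_6$ & $1$: $51840\Phi_1^6$; \ $2$: $1152\Phi_1^2\Phi_2^4$; \ $3$: $648\Phi_3^3$; \ $4$: $96\Phi_1^2\Phi_4^2$; \ $5$: $5\Phi_1\Phi_5|\SL_2(q)|$; \ $6$: $72\Phi_3\Phi_6^2$; \ $8$: $8\Phi_1\Phi_2\Phi_8$; \ $9$: $9\Phi_9$; \ $12$: $12\Phi_3\Phi_{12}$ & $4q^8$\\ \hline
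$E_7$ & $1,2$: $2903040\Phi_j^7$; \ $3,6$: $1296\Phi_j^3(q\mp1)$; \ $4$: $96\Phi_4^2|\SL_2(q)|^3$; \ $5,10$: $10(q^5\mp1)|\SL_3^\pm(q)|$; \ $7,14$: $14(q^7\mp1)$; \ $8$: $8\Phi_8|\SL_2(q)||\SL_2(q^2)|$; \ $9,18$: $18\Phi_j(q\mp1)$; \ $12$: $12\Phi_{12}|\SL_2(q^3)|$ & $5q^{13}$\\ \hline
$E_8$ & $1,2$: $696729600\Phi_j^8$; \ $3,6$: $155520\Phi_j^4$; \ $4$: $46080\Phi_4^4$; \ $5,8,10,12$: at most $600\Phi_j^2$; \ $7,14$: $14(q^7\mp1)|\SL_2(q)|$; \ $9,18$: $18\Phi_j|\SL_3^\pm(q)|$; \ $15,20,24,30$: at most $30\Phi_j$ & $q^{22}$
\end{tabular}
\end{table}

We need a sharper bound for a parabolic subgroup $P$ of index prime to $\ell$. Such a subgroup contains a conjugate of $T$, say $T$ itself. Suppose that $\ell\nmid|W_j|$ and that a Sylow $\ell$-subgroup lies in $T$. Its normalizer then lies in $N(T)$, and $P$ contains a Borel subgroup $B$ of $C(T)$. Hence
\begin{equation}\label{e:par}
f_\ell(P)\le|W_j|\cdot|C(T):B|.
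\end{equation}

\begin{prop}
The counterexample $G$ is not of type ${}^3D_4$, $F_4$, $E_6^\pm$, $E_7$ or $E_8$.
\end{prop}

\begin{proof}
\emph{$G={}^3D_4(q)$.} The two parabolic indices are $(q+1)(q^8+q^4+1)$ and $(q^3+1)(q^8+q^4+1)$. There are at most $8+\log_2q$ other classes, of index greater than $q^{14}$. For $q\ge3$ we get $\Sigma_\ell\le1.05q^8\cdot1.2q^{-9}<1$. For $q=2$, either $\nu_\ell\le4$, or $\ell=7$ and $\nu_7=24$. Since $7$ divides both parabolic indices, $\Sigma_\ell<1$ in either case.

\smallskip
For $F_4$ and $E_6^\pm$, the tables in \cite{Cr} show that there are at most $50q$ classes of maximal subgroups.

\smallskip
\emph{$G=F_4(q)$.} For $q\ge3$, all indices exceed $q^{15}$, and at most four classes have index less than $q^{20}$. So
\[
\Sigma_\ell\le16(q+1)^8(4q^{-15}+50q^{-19})<1.
\]
For $q=2$, four classes have index $69615$ or $69888$, both divisible by $3$. The other ten have index greater than $3\cdot10^6$. Since $\nu_3\le128$ and $\nu_\ell\le96$ otherwise, $\Sigma_\ell<0.6$.

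\smallskip
\emph{$G=E_6^\eps(q)$.} Put $d=(3,q-\eps)$. If $\eps=1$, two parabolic classes have index $\Phi_3^2\Phi_6\Phi_9\Phi_{12}>q^{16}$. This is prime to $\ell$ only if $\ell\ge5$ and $j\in\{1,2,4,5,8\}$. For these classes $f_\ell\le\frac32q^6$, by Table \ref{tab:exc} if $j=1$ and by \eqref{e:par} otherwise. They add at most $\frac92q^{-4}$ to $\Sigma_\ell$.

For either sign, one further parabolic class has index at least $q^{21}+q^{20}$. The other parabolic classes of index less than $q^{29}$ have reciprocal indices summing to at most $q^{-24}$. There are $d$ classes of $F_4(q)$, of index at least $q^{26}/(1.04d)$. All remaining indices exceed $q^{29}$. These classes add at most
\[
16q^{16}\bigl((q^{21}+q^{20})^{-1}+q^{-24}+1.04\,d^2q^{-26}+50q^{-28}\bigr).
\]
The total is largest for $q=2$, where it is less than $0.89$ if $\eps=1$ and less than $0.74$ if $\eps=-1$.

\smallskip
\emph{$G=E_7(q)$ or $E_8(q)$.} We use the reduction theorem for maximal subgroups, as stated in \cite[Thm. 5.2 and Rem. 5.3]{AB}. There are at most $50q$ classes of known type. The others form a collection $\mathcal S$ of almost simple groups. By \cite[Thm. 1.2]{LSh} and the list of cross-characteristic subgroups in \cite{LS}, the members of $\mathcal S$ have order at most $4q^{30}\log_pq$ in $E_7(q)$ with $q\ge3$, and at most $12q^{56}\log_pq$ in $E_8(q)$. For $E_7(2)$, $\mathcal S$ is empty \cite{BBR}.

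We bound the number of classes in $\mathcal S$ by an involution count, in the manner of \cite{LSh}. The socle of each member has trivial centralizer, and is generated by an involution and one further element \cite{MSW}. So each class accounts for at least $|G|$ pairs $(x,y)\in G\times G$ with $x$ an involution. The number of classes is therefore at most the number of involutions in $G$. By \cite[Prop. 1.3]{LLS}, this is less than $3q^{70}$ for $E_7$ and less than $3q^{128}$ for $E_8$. Hence $\mathcal S$ adds at most $750q^{-7}\log_pq<0.35$ for $E_7$ with $q\ge3$, and at most $60q^{-20}\log_pq$ for $E_8$.

In $E_8(q)$, every index exceeds $q^{57}$. So the known classes add at most $50q^{1+44-57}<0.02$.

In $E_7(q)$, the known nonparabolic classes have index at least $q^{50}$ and add at most $1250q^{-23}$. If $j=2$, no parabolic subgroup has index prime to $\ell$. If $j=1$, then $\nu_\ell\le17q^7$. If $j\ge3$, then \eqref{e:par} gives $f_\ell\le96(q+1)^3\le21q^7$. The reciprocal parabolic indices sum to less than $1.1q^{-27}$, so these classes add less than $0.06$.

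In every case $\Sigma_\ell<1$, contrary to Lemma \ref{l:count}.
\end{proof}

No counterexample remains, and Theorem \ref{t:simple} is proved.

\begin{thebibliography}{MSW}
\small

\bibitem[AB]{AB} S.H. Alavi and T.C. Burness, \emph{Large subgroups of simple groups}, J. Algebra \textbf{421} (2015).

\bibitem[AF]{AF} J.L. Alperin and P. Fong, \emph{Weights for symmetric and general linear groups}, J. Algebra \textbf{131} (1990).

\bibitem[An]{An} J. An, \emph{Weights for classical groups}, Trans. Amer. Math. Soc. \textbf{342} (1994).

\bibitem[AG1]{AG1} M. Aschbacher and R. Guralnick, \emph{Solvable generation of groups and Sylow subgroups of the lower central series}, J. Algebra \textbf{77} (1982).

\bibitem[AG2]{AG2} M. Aschbacher and R. Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984).

\bibitem[At]{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford Univ. Press, 1985.

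\bibitem[BBR]{BBR} J. Ballantyne, C. Bates and P. Rowley, \emph{The maximal subgroups of $E_7(2)$}, LMS J. Comput. Math. \textbf{18} (2015).

\bibitem[BHR]{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.

\bibitem[BG]{BG} T. Breuer and R.M. Guralnick, \emph{Finite groups can be generated by a $\pi$-subgroup and a $\pi'$-subgroup}, arXiv:2103.17216.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle and J. Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993).

\bibitem[BGG]{BGG} T.C. Burness, S. Gerhardt and R.M. Guralnick, \emph{Topological generation of simple algebraic groups}, arXiv:2108.06592.

\bibitem[BuG]{BuG} T.C. Burness and R.M. Guralnick, \emph{On the generation of simple groups by Sylow subgroups}, arXiv:2204.04311.

\bibitem[Cr]{Cr} D.A. Craven, \emph{The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups}, Invent. Math. \textbf{234} (2023); corrected version, arXiv:2103.04869.

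\bibitem[GIM]{GIM} S.P. Glasby, F. Ihringer and S. Mattheus, \emph{The proportion of non-degenerate complementary subspaces in classical spaces}, arXiv:2207.04678.

\bibitem[GNP]{GNP} S.P. Glasby, A.C. Niemeyer and C.E. Praeger, \emph{The probability that two elements with large $1$-eigenspaces generate a classical group}, arXiv:2603.22638.

\bibitem[Go]{Gow} R. Gow, \emph{Commutators in finite simple groups of Lie type}, Bull. London Math. Soc. \textbf{32} (2000).

\bibitem[GM]{GM} R. Guralnick and G. Malle, \emph{Products of conjugacy classes and fixed point spaces}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem[Ha]{Ha} J. H\"as\"a, \emph{Growth of cross-characteristic representations of finite quasisimple groups of Lie type}, J. Algebra \textbf{407} (2014).

\bibitem[HM]{HM} G. Hiss and G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001); corrigenda, \textbf{5} (2002).

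\bibitem[Kl]{Kl} P.B. Kleidman, \emph{The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups}, J. Algebra \textbf{110} (1987).

\bibitem[KL]{KL} P.B. Kleidman and M.W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem[LLS]{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. \textbf{205} (2002).

\bibitem[Li]{Li} M.W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. \textbf{50} (1985).

\bibitem[LS]{LS} M.W. Liebeck and G.M. Seitz, \emph{On finite subgroups of exceptional algebraic groups}, J. Reine Angew. Math. \textbf{515} (1999).

\bibitem[LSh]{LSh} M.W. Liebeck and A. Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata \textbf{56} (1995).

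\bibitem[Lu]{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001).

\bibitem[Ma1]{Ma1} G. Malle, \emph{The maximal subgroups of ${}^2F_4(q^2)$}, J. Algebra \textbf{139} (1991).

\bibitem[Ma2]{Ma2} G. Malle, \emph{Height $0$ characters of finite groups of Lie type}, Represent. Theory \textbf{11} (2007).

\bibitem[MSW]{MSW} G. Malle, J. Saxl and T. Weigel, \emph{Generation of classical groups}, Geom. Dedicata \textbf{49} (1994).

\bibitem[PT]{PT} M.A. Pellegrini and M.C. Tamburini, \emph{Finite simple groups of low rank: Hurwitz generation and $(2,3)$-generation}, Int. J. Group Theory \textbf{4} (2015).

\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem[We]{We} A.J. Weir, \emph{Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$}, Proc. Amer. Math. Soc. \textbf{6} (1955).

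\end{thebibliography}

\end{document}
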